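\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cco}{\overline{\operatorname{conv}}\,}
\newcommand{\muU}{\overline{\mu}}
\newcommand{\muL}{\underline{\mu}}

\begin{document}

\title{Concentration and the Exact Range of Markups\\ in Firm-to-Firm Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines which aggregate markups are compatible with given levels of exporter and importer concentration in the bargaining model of Alviarez, Fioretti, Kikkawa, and Morlacco. Their linear approximation is replaced by an exact interval, valid on every network and without their two simplifying assumptions. The highest markup is generated by networks built around single exporters. The lowest is generated by networks built around single importers if and only if an explicit parameter inequality holds, and a linear program with a proven error rate covers all parameters. Under constant returns both endpoints have closed forms. At the Colombian calibration and average concentration, the interval runs from about 1.05 to about 1.17.
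\end{abstract}

\section{Introduction}

Prices of imported inputs are often negotiated between firms that each have few partners. The resulting markups are hard to observe, while concentration is easy to measure and report. It is therefore useful to know how much concentration reveals about markups.

\citet{AFKM25}, henceforth AFKM, approximate the aggregate markup by a linear function of two network-based Herfindahl--Hirschman Indices (HHIs), one for each side of the market. They assume that effective bargaining weights are nearly constant and that markups are not very dispersed. Their derivation also expands markups around zero market shares, and it gives no bound on the error. In their data, however, the two indices average 0.83 and 0.93.

This paper solves the aggregation problem exactly. Our first contribution is to characterize the set of aggregate markups that can arise at given values of the two indices. The key step shows that, up to an arbitrarily small fraction of trade, a network restricts the distribution of bilateral shares only through the requirement that each firm's shares add up to one. The search over networks then becomes a linear program.

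Our second contribution is to identify the extreme networks. The highest markup is approached when each importer either depends on one supplier or spreads its purchases very thinly. The lowest is approached when the same is true of each exporter's sales, under a condition that is necessary and sufficient and that holds whenever returns to scale are at least one half. In both cases, the firms on the other side need only a few distinct partner sizes.

These results show that the two indices are never sufficient statistics at interior levels of concentration. At AFKM's calibration and average indices, the net markup can be anywhere from about 5 to about 17 percent. When all shares are small, a linear formula is valid, but its coefficient on exporter concentration is smaller than AFKM's by the factor $1-\phi/2$, where $\phi$ is the importers' bargaining power.

Two limits should be kept in mind. First, we take the model and its pricing equation as given and ask what the two indices reveal. A researcher who observes every bilateral share can compute the model's markup directly. Second, under decreasing returns the endpoints are values of explicit optimization problems, for which we have simple bounds but no general closed form.

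The paper belongs to a literature that relates HHIs to market power. Exact relations are known in Cournot and related models \citep{CW76,Spiegel21}, and \citet{HM10} study a homogeneous good with power on both sides. \citet{Grassi18} and \citet{BCG25} link sectoral markups to concentration under the demand system of \citet{AB08}. \citet{NS25} show, by expansions around small shares and around monopolistic competition, that a cubic index matters beyond the HHI. Our bounds are global and account for all higher moments at once.

The closest study is AFKM, whose model and indices we use. The closest in method is \citet{HT01}, who find the range of the entropy of one probability vector given its sum of squares. Extreme vectors with equal entries and one remainder, and linear interpolation between uniform vectors, both appear in their work. Our problem has many share vectors on each side, tied together by a network and by equilibrium prices. We also borrow the matching of half-links from the configuration model \citep{Bollobas80}, the use of large boxes with small boundary from \citet{Folner55}, and a flow formulation of bin packing from \citet{VdC99}.

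\section{Theory}

Sections~\ref{sec:env} and~\ref{sec:pair} recall AFKM's model. Section~\ref{sec:agg} states our results.

\subsection{Environment}\label{sec:env}

Finitely many exporters $i$ and importers $j$ trade along a given set of links. Importer $j$'s demand and exporter $i$'s marginal cost are
\begin{equation}\label{eq:env}
q_{ij}=\Phi_j\,p_{ij}^{-\rho}P_j^{\rho-\eta},\qquad
P_j=\Big(\sum_i p_{ij}^{1-\rho}\Big)^{\frac1{1-\rho}},\qquad
c_i=k_i\Big(\sum_j q_{ij}\Big)^{\frac{1-\theta}{\theta}},
\end{equation}
where sums run over a firm's partners. Here $\rho$ is the elasticity of substitution across suppliers, $\eta$ is the elasticity of demand for the input bundle, and $\theta$ measures returns to scale. The shifters $\Phi_j>0$ and $k_i>0$ reflect productivity. There are no pair-specific shifters.

Throughout, $\rho>\eta>1$ and $\theta\in(0,1]$, and the importers' bargaining power is $\phi\in(0,1)$. These four parameters are fixed. The network and the shifters are unrestricted.

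\subsection{Bargaining and Pair-Level Markups}\label{sec:pair}

Prices are set by Nash-in-Nash bargaining \citep{HW88,AFKM23}. They depend on the supplier share $s_{ij}=p_{ij}q_{ij}/\sum_k p_{kj}q_{kj}$ and the buyer share $x_{ij}=q_{ij}/\sum_k q_{ik}$. With $a=(\eta-1)/(\rho-1)$, define
\[
\varepsilon(s)=\rho(1-s)+\eta s,\qquad
g(s)=\frac{(\eta-1)s}{1-(1-s)^a},\qquad
m(x)=\theta\,\frac{1-(1-x)^{1/\theta}}{x},
\]
extended by $g(0)=\rho-1$ and $m(0)=1$. AFKM's pricing equation is $p_{ij}=M(s_{ij},x_{ij})\,c_i$, where
\begin{equation}\label{eq:M}
M(s,x)=(1-\omega(s))\frac{\varepsilon(s)}{\varepsilon(s)-1}+\omega(s)\,m(x),\qquad
\omega=\frac{\phi g}{(1-\phi)(\varepsilon-1)+\phi g}.
\end{equation}
We mostly work with the inverse markup
\begin{equation}\label{eq:f}
f(s,x)\equiv\frac1{M(s,x)}=\frac{(1-\phi)(\varepsilon(s)-1)+\phi g(s)}{(1-\phi)\varepsilon(s)+\phi g(s)m(x)}.
\end{equation}
An \emph{equilibrium} is a solution of \eqref{eq:env} and the pricing equation.\footnote{The pricing equation is the first-order condition of each negotiation. Appendix~\ref{app:soc} shows that it is also sufficient for a global maximum of the Nash product when $(\rho-\eta)(\rho-1)\le4\rho\eta$, as in both calibrations used below. For other parameters, requiring global maxima leaves our bounds valid, while their sharpness refers to the pricing equation.}

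\subsection{Aggregate Markups}\label{sec:agg}

Let $\iota_{ij}$ be a link's share of total sales. AFKM's indices $HHI^{\text{suppliers}}$ and $HHI^{\text{buyers}}$, which we call $S$ and $B$, and the aggregate markup $\mu$ are given by\footnote{Thus $\mu$ is the harmonic mean that AFKM approximate. The ratio of sales to variable costs is $\mu/\theta$.}
\begin{equation}\label{eq:SBF}
S=\sum_{ij}\iota_{ij}s_{ij},\qquad B=\sum_{ij}\iota_{ij}x_{ij},\qquad
F\equiv\frac1\mu=\sum_{ij}\iota_{ij}f(s_{ij},x_{ij}).
\end{equation}
We call $(S,B,F)$ the \emph{outcome} of an equilibrium. Let $\mathcal K$ be the closure of the set of outcomes over all finite networks and all shifters. The sharp bounds on the aggregate markup are defined by
\[
\frac1{\muU(S,B)}=\min\{F:(S,B,F)\in\mathcal K\},\qquad
\frac1{\muL(S,B)}=\max\{F:(S,B,F)\in\mathcal K\}.
\]
We describe them using two constructions, neither of which involves a network.

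\paragraph{A Linear Program}
Fix an integer $N\ge2$. Let $\pi_{k\ell}\ge0$, for $1\le k,\ell\le N$, sum to one. It represents the fraction of sales on links with shares $(k/N,\ell/N)$. Let $y$ and $z$ be nonnegative flows on the arcs $(n,n')$, $0\le n<n'\le N$, each conserved at the nodes $1,\dots,N-1$. A path from $0$ to $N$ represents a firm whose shares add up to one. We require, for all $k$ and $\ell$,
\begin{equation}\label{eq:LP}
\sum_{\ell'}\pi_{k\ell'}=\frac kN\sum_n y_{n,n+k},\qquad
\sum_{k'} f\Big(\frac{k'}N,\frac\ell N\Big)\pi_{k'\ell}=\frac\ell N\sum_n z_{n,n+\ell}.
\end{equation}
Let $\mathcal K_N$ be the polytope of the resulting points $\sum_{k\ell}\pi_{k\ell}\big(\frac kN,\frac\ell N,f(\frac kN,\frac\ell N)\big)$. It is described by $O(N^2)$ variables.

\paragraph{Stars}
A \emph{share vector} is a finite list of numbers $t_k>0$ that sum to one. Give each entry a label $\sigma_k\in\{0,1\}$. The labelled vector is \emph{$d$-simple} if, after deleting at most one entry, the shares with each label take at most $d$ values. It defines two points:
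\begin{align}
\text{exporter star:}&\quad
\frac{\sum_k t_kM(\sigma_k,t_k)\,\big(\sigma_k,\,t_k,\,f(\sigma_k,t_k)\big)}{\sum_k t_kM(\sigma_k,t_k)},\label{eq:E}\\
\text{importer star:}&\quad
\sum_k t_k\,\big(t_k,\,\sigma_k,\,f(t_k,\sigma_k)\big).\label{eq:I}
\end{align}
The first describes an exporter whose buyers are either captive ($s=1$) or fully diversified ($s=0$). The second describes an importer whose suppliers are either captive ($x=1$) or fully diversified ($x=0$). Let $\mathcal E_d$ and $\mathcal I_d$ be the sets of points \eqref{eq:E} and \eqref{eq:I} generated by $d$-simple vectors. We write $\cco$ for the closed convex hull.

Two inequalities among the parameters play a role:
\begin{align}
(1-2\theta)(1-\phi)\eta&\le\theta^2\phi(\eta-1),\label{eq:C}\\
\phi(\rho-1)(1-\theta)&\le2-\phi.\label{eq:Mon}
\end{align}
The first holds whenever $\theta\ge1/2$. Our main result follows.

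\begin{proposition}\label{prop:main}
For all $\rho>\eta>1$, $\theta\in(0,1]$, and $\phi\in(0,1)$:
\begin{enumerate}
\item[(i)] If $(S,B)\in(0,1)^2$, then $\muL(S,B)<\muU(S,B)$. Every number strictly between them is the aggregate markup of an equilibrium on a finite network whose indices are exactly $S$ and $B$.
\item[(ii)] $\mathcal K_N\subseteq\mathcal K$, and every point of $\mathcal K$ is within distance $C/N$ of $\mathcal K_N$, where $C$ depends only on the four parameters.
\item[(iii)] For all $(S,B)\in[0,1]^2$,
\[
1/\muU(S,B)=\min\{F:(S,B,F)\in\cco\mathcal E_2\}.
\]
If $\theta\ge1/2$, then $\mathcal E_2$ can be replaced by $\mathcal E_1$.
\item[(iv)] The equality
\[
1/\muL(S,B)=\max\{F:(S,B,F)\in\cco\mathcal I_2\}
\]
holds for all $(S,B)\in[0,1]^2$ if and only if \eqref{eq:C} holds. If \eqref{eq:Mon} also holds, then $\mathcal I_2$ can be replaced by $\mathcal I_1$.
\end{enumerate}
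\end{proposition}

\noindent\textbf{Proof.} See Appendix~\ref{app:main}.

\medskip
The two endpoints have different shapes for an economic reason. An importer with even a small second supplier has a much better outside option than a captive one. A given level of exporter concentration therefore supports the highest markups when it comes from captive buyers. Likewise, under \eqref{eq:C}, a given level of importer concentration lowers markups most when it comes from captive suppliers. When \eqref{eq:C} fails, importer stars are not enough, and the lower endpoint is given by part (ii).

\subsubsection{Closed Forms}

For $\sigma\in\{0,1\}$ and $S\ge1/2$, let
\[
T_\sigma(S)=z\,f(z,\sigma)+(1-z)f(1-z,\sigma),\qquad z=\frac{1+\sqrt{2S-1}}2.
\]
This is the inverse markup paid by an importer with two suppliers and an HHI of $S$. For $0<S\le1/2$, let $T_\sigma$ interpolate linearly between the values $T_\sigma(1/n)=f(1/n,\sigma)$, $n\ge2$.

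\begin{proposition}\label{prop:closed}
Let $(S,B)\in(0,1)^2$.
\begin{enumerate}
\item[(i)] If $\theta=1$, then
\[
\frac1{\muU(S,B)}=(1-S)\frac{\rho-1}{\rho-\phi}+S\,\frac{\eta-1}{\eta-\phi},\qquad
\frac1{\muL(S,B)}=T_1(S).
\]
\item[(ii)] If $\theta\ge1/2$, then $1/\muU(S,B)$ is at least the minimum of $(1-S)f(0,x_0)+Sf(1,x_1)$ over all $x_0,x_1\in[0,1]$ with $(1-S)x_0+Sx_1=B$.
\item[(iii)] If \eqref{eq:C} and \eqref{eq:Mon} hold and $S\ge1/2$, then
\[
BT_1(S)+(1-B)T_0(S)\le\frac1{\muL(S,B)}\le T_1(S)-(1-B)\big[f(1,1)-f(1,0)\big].
\]
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof.} See Appendix~\ref{app:closed}.

\subsubsection{Comparison with the Linear Approximation}

With $\mu^0=(1-\phi)\frac{\rho}{\rho-1}+\phi$, Proposition~1 of AFKM reads
\begin{equation}\label{eq:AFKM}
\mu\approx\mu^0+(1-\phi)\frac{\rho-\eta}{(\rho-1)^2}\,S-\phi\,\frac{1-\theta}{2\theta}\,B.
\end{equation}
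The next result shows what remains of this formula when their assumptions are dropped.

\begin{proposition}\label{prop:linear}
There are constants $C,c>0$, depending only on the parameters, such that:
\begin{enumerate}
\item[(i)] In every equilibrium,
\[
\Big|\mu-\mu^0-(1-\phi)\Big(1-\frac\phi2\Big)\frac{\rho-\eta}{(\rho-1)^2}S+\phi\frac{1-\theta}{2\theta}B\Big|
\le C\sum_{ij}\iota_{ij}\big(s_{ij}^2+x_{ij}^2\big).
\]
\item[(ii)] $\muU(S,B)-\muL(S,B)\ge c\min\{S,1-S\}$ for all $(S,B)$.
\item[(iii)] $M(s,x)$ is nondecreasing in $s$ for every $x$ if and only if \eqref{eq:Mon} holds.
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof.} See Appendix~\ref{app:linear}.

\medskip
The factor $1-\phi/2$ appears because $\omega(s)-\phi$ is of first order in $s$, so treating $\omega$ as constant changes the slope. By part (ii), small indices are no substitute for small shares: any function of $S$ and $B$ has a worst-case error at least of order $S$ as $S\to0$. By part (iii), even the sign of the slope can change. If \eqref{eq:Mon} fails and $n$ is large, an importer with $n$ equal captive suppliers pays a \emph{lower} markup than one with $n+1$.

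\section{Concentration and Markups at Calibrated Parameters}\label{sec:num}

For Colombia, AFKM set $\rho=7$, $\eta=2.5$, and $\theta=0.75$, and estimate $\phi$ to be about $0.5$. Both \eqref{eq:C} and \eqref{eq:Mon} hold at these values. Table~\ref{tab} evaluates our bounds at their mean indices across product-years and at their 90th percentiles. Appendix~\ref{app:num} gives the calculations.

\begin{table}[h]
\centering
\caption{Aggregate Markups Compatible with the Two Indices}\label{tab}
\begin{tabular}{lccc}
\toprule
$(S,B)$ & Formula \eqref{eq:AFKM} & Lowest markup & Highest markup\\
\midrule
$(0.83,\,0.93)$ & $1.058$ & $1.045\le\muL\le1.049$ & $1.171\le\muU\le1.176$\\
$(1,\,1)$ & $17/16\approx1.063$ & $29/24\approx1.208$ & $29/24\approx1.208$\\
\bottomrule
\end{tabular}
\end{table}

At the mean indices, no function of $S$ and $B$ can guarantee an error below $0.06$. For scale, the rise in markups that AFKM infer over a decade is about half a percent. In the second row, both of their assumptions hold exactly, and the whole discrepancy comes from expanding around zero shares.

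Large differences do not require large networks. Let all suppliers be captive, so that $B=1$. An importer with two suppliers whose shares are about $0.906$ and $0.094$ has $S=0.83$ and $\mu\approx1.039$. Suppose instead that a single-sourcing importer accounts for 66 percent of trade, and an importer with two equal suppliers for the rest. Then $S=0.83$ again, but $\mu\approx1.119$.

AFKM also report the U.S.\ values $\rho=10$, $\eta=2.5$, $\theta=0.5$, and $\phi=0.8$ from their companion paper. These satisfy \eqref{eq:C} but violate \eqref{eq:Mon}, so the sign reversal occurs at empirically relevant parameters.

\section{Concluding Remarks}

Exporter and importer concentration confine the aggregate markup to an interval, which this paper characterizes for all parameters with $\rho>\eta$. The interval is wide at observed levels of concentration, largely because an average HHI does not reveal how much trade goes to captive buyers. Where bilateral shares are available, equation~\eqref{eq:SBF} gives the model's markup exactly, from the same data needed to build the indices. Where only the indices are reported, the interval is all that can be inferred from them.

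\begin{thebibliography}{99}\small
\bibitem[Alviarez et~al.(2023)]{AFKM23} Alviarez, V., M. Fioretti, K. Kikkawa, and M. Morlacco (2023): ``Two-Sided Market Power in Firm-to-Firm Trade,'' NBER Working Paper 31253.
\bibitem[Alviarez et~al.(2025)]{AFKM25} Alviarez, V., M. Fioretti, K. Kikkawa, and M. Morlacco (2025): ``Concentration and Markups in International Trade,'' NBER Working Paper 34114, arXiv:2508.00345.
\bibitem[Atkeson and Burstein(2008)]{AB08} Atkeson, A. and A. Burstein (2008): ``Pricing-to-Market, Trade Costs, and International Relative Prices,'' \emph{American Economic Review}, 98, 1998--2031.
\bibitem[Bollob\'as(1980)]{Bollobas80} Bollob\'as, B. (1980): ``A Probabilistic Proof of an Asymptotic Formula for the Number of Labelled Regular Graphs,'' \emph{European Journal of Combinatorics}, 1, 311--316.
\bibitem[Burstein et~al.(2025)]{BCG25} Burstein, A., V. Carvalho, and B. Grassi (2025): ``Bottom-Up Markup Fluctuations,'' \emph{Quarterly Journal of Economics}.
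\bibitem[Cowling and Waterson(1976)]{CW76} Cowling, K. and M. Waterson (1976): ``Price-Cost Margins and Market Structure,'' \emph{Economica}, 43, 267--274.
\bibitem[F{\o}lner(1955)]{Folner55} F{\o}lner, E. (1955): ``On Groups with Full Banach Mean Value,'' \emph{Mathematica Scandinavica}, 3, 243--254.
\bibitem[Grassi(2018)]{Grassi18} Grassi, B. (2018): ``IO in I-O: Size, Industrial Organization, and the Input-Output Network Make a Firm Structurally Important,'' working paper.
\bibitem[Harremo\"es and Tops{\o}e(2001)]{HT01} Harremo\"es, P. and F. Tops{\o}e (2001): ``Inequalities between Entropy and Index of Coincidence Derived from Information Diagrams,'' \emph{IEEE Transactions on Information Theory}, 47, 2944--2960.
\bibitem[Hendricks and McAfee(2010)]{HM10} Hendricks, K. and R. P. McAfee (2010): ``A Theory of Bilateral Oligopoly,'' \emph{Economic Inquiry}, 48, 391--414.
\bibitem[Horn and Wolinsky(1988)]{HW88} Horn, H. and A. Wolinsky (1988): ``Bilateral Monopolies and Incentives for Merger,'' \emph{RAND Journal of Economics}, 19, 408--419.
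\bibitem[Nocke and Schutz(2025)]{NS25} Nocke, V. and N. Schutz (2025): ``Concentration Indices, Welfare Distortions, and Misallocation in Oligopoly,'' CRC TR 224 Discussion Paper 669.
\bibitem[Schilling et~al.(2010)]{SSV10} Schilling, R., R. Song, and Z. Vondra\v{c}ek (2010): \emph{Bernstein Functions: Theory and Applications}, de Gruyter.
\bibitem[Spiegel(2021)]{Spiegel21} Spiegel, Y. (2021): ``The Herfindahl-Hirschman Index and the Distribution of Social Surplus,'' \emph{Journal of Industrial Economics}, 69, 561--594.
\bibitem[Val\'erio de Carvalho(1999)]{VdC99} Val\'erio de Carvalho, J. M. (1999): ``Exact Solution of Bin-Packing Problems Using Column Generation and Branch-and-Bound,'' \emph{Annals of Operations Research}, 86, 629--659.
\end{thebibliography}

\appendix
\numberwithin{equation}{section}
\section*{Appendix}

\section{Proof of Proposition~\ref{prop:main}}\label{app:main}

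We write $b=1/\theta$, $f_{ij}=f(s_{ij},x_{ij})$, and $D(s,x)$ for the denominator in \eqref{eq:f}. The function $f$ is continuous and positive on $[0,1]^2$. The function $m(x)=\int_0^1(1-tx)^{b-1}dt$ is nonincreasing and continuously differentiable on $[0,1]$, so $f$ is nondecreasing and uniformly Lipschitz in $x$. Since $\omega(0)=\omega(1)=\phi$,
\[
M(\sigma,x)=\kappa_\sigma+\phi m(x)\quad\text{for }\sigma\in\{0,1\},\qquad
\kappa_0=\frac{(1-\phi)\rho}{\rho-1},\quad\kappa_1=\frac{(1-\phi)\eta}{\eta-1}.
\]

\subsection{The Shape of Pair-Level Markups}

A \emph{Stieltjes function} on $(0,\infty)$ has the form $\alpha/u+\beta+\int_{(0,\infty)}(u+t)^{-1}d\nu(t)$, where $\alpha,\beta\ge0$ and $\nu$ is a nonnegative measure with $\int(1+t)^{-1}d\nu<\infty$. A nonzero function is Stieltjes if and only if its reciprocal is a complete Bernstein function \citep[Theorem~7.3]{SSV10}. Complete Bernstein functions are nondecreasing and concave, and they form a convex cone that contains $1$ and $u$.

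\begin{lemma}\label{lem:s}
Fix $x\in[0,1]$.
\begin{enumerate}
\item[(a)] $g$ is nonincreasing, $g\ge\varepsilon-1$, and $1/D(s,x)=\int(1-ts)^{-1}d\nu(t)$ for a finite nonnegative measure $\nu$ on $[0,1)$.
\item[(b)] $f(s,x)>(1-s)f(0,x)+sf(1,x)$ for $0<s<1$.
\item[(c)] $\partial_s^3[sf(s,x)]$ has at most one zero in $(0,1)$. Under \eqref{eq:Mon} it has none, and $f(s,x)=\sum_{n\ge0}f_ns^n$ with $f_n\le0$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $u=1-s$. The formula $u^a=\frac{\sin\pi a}{\pi}\int_0^\infty\frac{u}{u+t}t^{a-1}dt$ gives
\[
\frac{\eta-1}{g}=\frac{1-u^a}{1-u}=\frac{\sin\pi a}{\pi}\int_0^\infty\frac{t^a\,dt}{(1+t)(u+t)}.
\]
So $g$ is a complete Bernstein function of $u$. It is therefore nonincreasing and concave in $s$, and it lies above its chord, which is $\varepsilon-1$. Since $\varepsilon=\eta+(\rho-\eta)u$, the function $D$ is also complete Bernstein. Hence $1/D$ is Stieltjes, and it has no term $\alpha/u$ because it is bounded. The change of variable $t\mapsto1/(1+t)$ gives the representation.

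(b) The derivative of \eqref{eq:f} with respect to $g$ has the sign of $\varepsilon-m(\varepsilon-1)>0$. Replacing $g$ by $\varepsilon-1$ gives
\[
f\ge\frac{\varepsilon-1}{1-\phi+(1-\phi+\phi m)(\varepsilon-1)},
\]
with equality at $s=0$ and $s=1$. The right side is strictly concave in $s$.

(c) By (a), $1/D=\sum d_ns^n$ with $d_n=\int t^nd\nu$. These moments are positive because $D$ is not constant, and $d_n/d_{n-1}$ is nondecreasing by Cauchy--Schwarz. Write
\[
f=\frac1m-\frac{\alpha-\beta s}{D},\qquad\text{where }\alpha-\beta s=\frac{(1-\phi)[m+(1-m)\varepsilon(s)]}{m}.
\]
Then $\alpha>0$ and $f_n=d_{n-1}(\beta-\alpha d_n/d_{n-1})$ for $n\ge1$, and the bracket is nonincreasing in $n$. By (b), $f$ is not convex in $s$, so some $f_n$ is negative. Hence there is $n_0\ge1$ with $f_n\ge0$ for $1\le n<n_0$ and $f_n<0$ for $n\ge n_0$. It follows that
\[
s^{2-n_0}\,\partial_s^3[sf]=\sum_{n\ge2}(n+1)n(n-1)f_n\,s^{n-n_0}
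\]
is strictly decreasing, and so has at most one zero. Finally, $g'(0)=-(\rho-\eta)/2$ gives
\begin{equation}\label{eq:slope}
\partial_sM(0,x)=\frac{(1-\phi)(\rho-\eta)}{2(\rho-1)^2}\Big[2-\phi-\phi(\rho-1)\big(1-m(x)\big)\Big].
\end{equation}
Since $m\ge\theta$, condition \eqref{eq:Mon} implies $f_1\le0$. Then $f_n\le0$ for all $n\ge1$, and $\partial_s^3[sf]<0$.
\end{proof}

\begin{lemma}\label{lem:x}
If $\theta\ge1/2$, then $f$ is convex in $x$. If \eqref{eq:C} holds, then $f(s,x)\le(1-x)f(s,0)+xf(s,1)$ on $[0,1]^2$. If \eqref{eq:C} fails, then $\partial_xf(1,1)<f(1,1)-f(1,0)$.
\end{lemma}

\begin{proof}
For fixed $s$, $f$ is a positive multiple of $1/(\zeta+m(x))$, where $\zeta=(1-\phi)\varepsilon/(\phi g)$. If $\theta\ge1/2$, then $m$ is concave, so $f$ is convex.

Let $\theta<1/2$. The chord inequality is equivalent to
\[
1-m\le x(1-\theta)\frac{\zeta+m}{\zeta+\theta},
\]
whose right side is nonincreasing in $\zeta$. Lemma~\ref{lem:s}(a) and \eqref{eq:C} give $\zeta\le\kappa_1/\phi\le\theta^2/(1-2\theta)$. At this last value the inequality reads $1-m\le\theta x+(b-2)xm$. Multiplying by $bx$ turns it into
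\[
(1-x)^b\big(1+(b-2)x\big)\le(1-x)^2,
\]
which holds because $(1-x)^{b-2}\le e^{-(b-2)x}$.

If \eqref{eq:C} fails, then $\theta<1/2$ and $m'(1)=-\theta$. Thus
\[
\partial_xf(1,1)=\frac{\phi\theta}{(\kappa_1+\phi\theta)^2},\qquad
f(1,1)-f(1,0)=\frac{\phi(1-\theta)}{(\kappa_1+\phi)(\kappa_1+\phi\theta)}.
\]
The first is smaller exactly when $\phi\theta^2<(1-2\theta)\kappa_1$, which is the failure of \eqref{eq:C}.
\end{proof}

\subsection{Constructing Networks}

Suppose that positive sales $v_{ij}$ and shares on a finite network satisfy
\begin{equation}\label{eq:real}
s_{ij}=\frac{v_{ij}}{\sum_kv_{kj}},\qquad
x_{ij}=\frac{v_{ij}f_{ij}}{\sum_kv_{ik}f_{ik}},\qquad
v_{ij}=A_iY_jf_{ij}^{\rho-1}
\end{equation}
for some positive numbers $A_i$ and $Y_j$. Then they come from an equilibrium. Indeed, set $c_i=A_i^{1/(1-\rho)}$, $p_{ij}=c_i/f_{ij}$, and $q_{ij}=v_{ij}/p_{ij}=Y_jp_{ij}^{-\rho}$. These prices and quantities produce the given shares, and \eqref{eq:env} can be solved for $\Phi_j$ and $k_i$. Conversely, every equilibrium satisfies \eqref{eq:real}. We call $\sum_jv_{ij}f_{ij}$ exporter $i$'s \emph{cost}; it is output valued at marginal cost.

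Conditions \eqref{eq:real} are preserved when all $v_{ij}$ and $Y_j$ are multiplied by a constant. Taking disjoint unions of rescaled networks shows that the set of outcomes is convex. So $\mathcal K$ is convex and compact.

Let $\delta_t$ be the unit mass at $t$. Let $\mathcal P$ be the convex cone generated by the measures $\sum_kt_k\delta_{t_k}$, where $(t_k)$ is a share vector. It contains $\delta_{1/n}$ for every $n\ge1$. Call a finitely supported measure $\pi$ on $(0,1]^2$ \emph{balanced} if the $s$-marginal of $\pi$ and the $x$-marginal of $f\pi$ both lie in $\mathcal P$. The distribution of sales in any equilibrium is balanced. The next lemma is an approximate converse.

\begin{lemma}\label{lem:net}
If $\pi$ is a balanced probability measure, then $\int(s,x,f)\,d\pi\in\mathcal K$.
\end{lemma}

\begin{proof}
Write the two marginals as combinations of finitely many share vectors, called importer and exporter \emph{templates}, and let $w_r>0$ be the weight of template $r$. Call each entry of a template a \emph{slot}. A link type $\tau$ is a pair consisting of an importer slot and an exporter slot. It has shares $(s_\tau,x_\tau)$, and we put $f_\tau=f(s_\tau,x_\tau)$. Splitting each atom of $\pi$ proportionally among slots with the same share gives masses $\pi_\tau$ such that
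\begin{equation}\label{eq:slots}
\sum_{\tau\text{ using the slot}}\pi_\tau=w_rs,\qquad\qquad
\sum_{\tau\text{ using the slot}}f_\tau\pi_\tau=w_rx.
\end{equation}
The first equation is for a slot with share $s$ in importer template $r$. The second is for a slot with share $x$ in exporter template $r$.

Let there be $J$ link types, and fix integers $L$ and $R$. For each site $n\in\{1,\dots,L\}^J$, put
\[
E_n=\prod_\tau\big(s_\tau f_\tau/x_\tau\big)^{n_\tau},\qquad
G_n=\prod_\tau\big(s_\tau f_\tau^{1-\rho}\big)^{n_\tau}.
\]
Place $\lceil Rw_r/E_n\rceil$ firms of each template $r$ at site $n$. Importers there have total spending $E_n$ and $Y_j=E_n/G_n$. Exporters there have cost $E_n$ and $A_i=G_n$.

Let $e_\tau$ be the unit vector in direction $\tau$. Whenever $n$ and $n+e_\tau$ are both sites, create
\[
\Big\lfloor\frac{R\pi_\tau}{s_\tau E_n}\Big\rfloor=\Big\lfloor\frac{Rf_\tau\pi_\tau}{x_\tau E_{n+e_\tau}}\Big\rfloor
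\]
links of type $\tau$ between importers at $n$ and exporters at $n+e_\tau$, using each slot of each firm at most once. By \eqref{eq:slots} there are enough slots. No two firms are linked twice, because their sites determine $\tau$ and hence the slot. Give each such link the sales $v=s_\tau E_n$. Then $vf_\tau=x_\tau E_{n+e_\tau}$ and $v=A_iY_jf_\tau^{\rho-1}$, as \eqref{eq:real} requires.

Fill each remaining importer slot at site $n$ with a new captive exporter and sales $sE_n$. Fill each remaining exporter slot with a new captive importer and sales $xE_n/f(1,x)$. Each new firm has one link, so its $A_i$ or $Y_j$ can be chosen to satisfy \eqref{eq:real}. This gives an equilibrium.

Divide all sales by $RL^J$ and let $R\to\infty$. Sales on links of type $\tau$ tend to $(1-1/L)\pi_\tau$. The total spending of the original importers tends to $1$, and the total cost of the original exporters tends to $\sum_\tau f_\tau\pi_\tau$. Links to new firms therefore carry sales $O(1/L)$. Letting $L\to\infty$ proves the claim.
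\end{proof}

Every star \eqref{eq:E} or \eqref{eq:I} lies in $\mathcal K$: replacing the label $0$ by $1/n$ gives a balanced measure, and we let $n\to\infty$. In particular, $\mathcal K$ contains $(s,\sigma,f(s,\sigma))$ for $s\in\{0,\frac12,1\}$ and $\sigma\in\{0,1\}$. So $\muL$ and $\muU$ are defined on all of $[0,1]^2$.

\subsection{Proof of Part (i)}

The function $1/\muU$ is convex and $1/\muL$ is concave, so $W=1/\muL-1/\muU$ is concave and nonnegative. By Lemma~\ref{lem:s}(b) and the points just listed, $w_0\equiv\min\{W(\frac12,0),W(\frac12,1)\}>0$. Concavity, first in $B$ and then in $S$, gives
\begin{equation}\label{eq:width}
W(S,B)\ge2w_0\min\{S,1-S\}.
\end{equation}
Both functions are continuous on $(0,1)^2$, so the points strictly between their graphs are interior to $\mathcal K$. A convex set in $\mathbb R^3$ contains the interior of its closure. These points are therefore outcomes of equilibria. \qed

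\subsection{Proof of Part (ii)}

Let $\mathcal P_N\subseteq\mathcal P$ be the cone generated by share vectors whose entries are multiples of $1/N$. A nonnegative conserved flow is a nonnegative combination of paths from $0$ to $N$. So \eqref{eq:LP} says exactly that the $s$-marginal of $\pi$ and the $x$-marginal of $f\pi$ lie in $\mathcal P_N$. Lemma~\ref{lem:net} then gives $\mathcal K_N\subseteq\mathcal K$.

For the other claim it suffices to approximate the outcome of an equilibrium. All constants below depend only on the parameters.

\emph{Rounding.} For $t\in(0,1]$, let $t^-$ and $t^+$ be $t$ rounded down and up to a multiple of $1/N$, and put
\[
Q_t=\frac{t^-}{t}\,\delta_{t^-}+\Big(1-\frac{t^-}{t}\Big)\delta_{1/N}.
\]
Then $\int|t'-t|\,dQ_t(t')\le2/N$, and $\sum_kt_kQ_{t_k}\in\mathcal P_N$ for every share vector.

If $s_{ij}\le1/2$, set $K_{ij}=Q_{s_{ij}}$. Larger shares need more care, because $f$ is not Lipschitz at $s=1$. Expression \eqref{eq:f} is smooth in $(\varepsilon,g,m)$ and increasing in $g$, and $g$ is nonincreasing. So there is a constant $\Lambda$ such that $h(t)=f(t,x_{ij})-\Lambda t$ is decreasing. For $s=s_{ij}>1/2$, choose $w\in[0,1]$ with $wh(s^-)+(1-w)h(s^+)=h(s)$, and set
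\[
K_{ij}=wQ_s+(1-w)\frac{s^+}{s}\delta_{s^+}.
\]
This measure is within $O(1/N)$ of $w\delta_{s^-}+(1-w)\delta_{s^+}$ in total variation. Since $f$ is Lipschitz for $s\le1/2$, in both cases
\begin{equation}\label{eq:round}
\int\big(1,\,s',\,f(s',x_{ij})\big)\,dK_{ij}(s')=(1,\,s_{ij},\,f_{ij})+O(1/N).
\end{equation}
Moreover, $\sum_is_{ij}K_{ij}\in\mathcal P_N$. To see this, note that an importer has at most one share above $1/2$. Rounding that share up and the others down gives a total of at most one, and the mass sent to $1/N$ covers the shortfall. Any excess is a multiple of $\delta_{1/N}\in\mathcal P_N$.

\emph{Rebalancing.} Let $\pi'=\sum_{ij}\iota_{ij}K_{ij}\otimes Q_{x_{ij}}$. Its $s$-marginal lies in $\mathcal P_N$, and $\int(1,s,x,f)\,d\pi'=(1,S,B,F)+O(1/N)$. Let $\chi'$ be the $x$-marginal of $f\pi'$, and let $\chi=\sum_{ij}\iota_{ij}f_{ij}Q_{x_{ij}}$. For each $i$, the weights $\iota_{ij}f_{ij}$ are proportional to $x_{ij}$, so $\chi\in\mathcal P_N$. By \eqref{eq:round} and Lipschitz continuity in $x$, the total variation distance satisfies
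\[
\|\chi'-\chi\|\le\sum_{ij}\iota_{ij}\int\Big|\int f(s',x')\,dK_{ij}(s')-f_{ij}\Big|\,dQ_{x_{ij}}(x')=O(1/N).
\]
At each grid point $x$ with $\chi'(x)>\chi(x)$, move the fraction $1-\chi(x)/\chi'(x)$ of the mass at every $(s,x)$ to $(s,1)$. At each $x$ with $\chi'(x)<\chi(x)$, add the mass $(\chi(x)-\chi'(x))/f(1,x)$ at $(1,x)$. This changes $\pi'$ by $O(1/N)$. The $s$-marginal gains a nonnegative multiple of $\delta_1$, and the $x$-marginal of $f\pi'$ becomes $\chi$ plus a nonnegative multiple of $\delta_1$. Both lie in $\mathcal P_N$. Normalizing gives a point of $\mathcal K_N$ within $O(1/N)$ of $(S,B,F)$. \qed

\subsection{Proof of Parts (iii) and (iv)}

\begin{lemma}\label{lem:few}
Let $\psi_0,\psi_1$ be continuous on $[0,1]$, twice continuously differentiable on $(0,1)$, and zero at $0$. Suppose each $\psi_\sigma''$ is identically zero or has at most $d\ge1$ zeros in $(0,1)$. Among labelled share vectors with at most $n$ entries, $\sum_k\psi_{\sigma_k}(t_k)$ has a $d$-simple maximizer. An entry needs to be deleted only if $\psi_{\sigma_k}''(t_k)>0$, and this holds for at most one entry.
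\end{lemma}

\begin{proof}
A maximizer exists by compactness. Take one with the fewest entries, and suppose it has at least two. Transfers between two entries show that all $\psi'_{\sigma_k}(t_k)$ equal a common value $\lambda$, and that at most one entry has $\psi''_{\sigma_k}(t_k)>0$.

If $\psi_\sigma''\equiv0$, then entries with label $\sigma$ can be merged, so there is at most one. Otherwise, Rolle's theorem shows that $\psi_\sigma'=\lambda$ has at most $d+1$ solutions. If there are exactly $d+1$, then all zeros of $\psi_\sigma''$ lie strictly between them. In that case $\psi_\sigma''$ is nonzero and alternates in sign along the solutions. So at most $d$ solutions have $\psi_\sigma''\le0$.
\end{proof}

\noindent\emph{Part (iii).} We know that $\cco\mathcal E_d\subseteq\mathcal K$, and a closed convex function is the supremum of its affine minorants. It therefore suffices to take an affine function $\ell(s,x)=\alpha+\beta s+\gamma x$ with $\ell(S,B)\le F$ on $\mathcal E_d$, and to prove this inequality for every equilibrium. Here $d=1$ if $\theta\ge1/2$, and $d=2$ otherwise.

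Let $U_\sigma(x)=xM(\sigma,x)$ and $\psi_\sigma(x)=\ell(\sigma,x)U_\sigma(x)$. The hypothesis says that
\begin{equation}\label{eq:star}
\sum_k\psi_{\sigma_k}(t_k)\le1
\end{equation}
for all $d$-simple vectors. If $\theta=1$, then $\psi_\sigma''$ is constant. If $\theta<1$, then with $u=1-x$ we have $U_\sigma'=\kappa_\sigma+\phi u^{b-1}$, $U_\sigma''<0$, and
\[
\psi_\sigma''=U_\sigma''\,\big[\alpha+\beta\sigma+\gamma Z\big],\qquad
Z=x+\frac{2U_\sigma'}{U_\sigma''}=1-\frac{b+1}{b-1}u-\frac{2\kappa_\sigma}{\phi(b-1)}u^{2-b}.
\]
The function $Z$ is strictly monotone if $b\le2$ and strictly concave if $b>2$. So Lemma~\ref{lem:few} applies, and \eqref{eq:star} holds for all labelled share vectors.

Vectors with $n$ equal entries and one label give $\ell(\sigma,1/n)\le f(\sigma,1/n)$. Taking $n=1$ and $n\to\infty$, and using Lemma~\ref{lem:s}(b), we get $\ell(s,0)\le f(s,0)$ and $\ell(s,1)\le f(s,1)$ for all $s$. There are three cases.

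First, if $\gamma\le0$, then $\ell(s,x)\le\ell(s,0)\le f(s,0)\le f(s,x)$ on every link.

Second, if $\ell(0,0)\le0$ and $\ell(1,0)\le0$, then $\ell(s,x)\le x\ell(s,1)\le xf(s,1)\le f(s,x)$ on every link. The last step holds because $xM(s,x)$ is increasing in $x$.

In the remaining case, $r(x)\equiv\max_\sigma\ell(\sigma,x)M(\sigma,x)$ is positive for all $x$. Lemma~\ref{lem:s}(b) then gives
\[
\ell(s,x)\le r(x)\big[(1-s)f(0,x)+sf(1,x)\big]\le r(x)f(s,x).
\]
For each exporter $i$, \eqref{eq:real} and \eqref{eq:star} imply
\[
\sum_j\iota_{ij}\ell(s_{ij},x_{ij})\le\Big(\sum_j\iota_{ij}f_{ij}\Big)\sum_jx_{ij}r(x_{ij})\le\sum_j\iota_{ij}f_{ij}.
\]
In all three cases, summing gives $\ell(S,B)\le F$. \qed

\medskip
\noindent\emph{Part (iv).} Assume \eqref{eq:C}. Let $d=1$ if \eqref{eq:Mon} holds, and $d=2$ otherwise. Let $\ell$ be affine with $F\le\ell(S,B)$ on $\mathcal I_d$, and put $\psi_\sigma(s)=s[f(s,\sigma)-\ell(s,\sigma)]$. By Lemma~\ref{lem:s}(c) and Rolle's theorem, $\psi_\sigma''$ has at most $d$ zeros. Lemma~\ref{lem:few} gives $\sum_k\psi_{\sigma_k}(t_k)\le0$ for all labelled share vectors. By Lemma~\ref{lem:x}, each importer $j$ in any equilibrium satisfies
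\[
\sum_is_{ij}\big[f_{ij}-\ell(s_{ij},x_{ij})\big]\le\sum_i\max_\sigma\psi_\sigma(s_{ij})\le0.
\]
Averaging over importers gives $F\le\ell(S,B)$, which proves the equality.

Now suppose \eqref{eq:C} fails. Every point of $\cco\mathcal I_2$ is the mean of $(s,x,f)$ under a probability measure on $[0,1]\times\{0,1\}$. If it has $S=1$, then $F=(1-B)f(1,0)+Bf(1,1)$. Put $h(x)=f(1,x)-(1-x)f(1,0)-xf(1,1)$. Then $h(0)=h(1)=0$, and $h'(1)<0$ by Lemma~\ref{lem:x}. An exporter with two captive buyers whose shares are $1-y$ and $y$ has $S=1$ and
\[
F-(1-B)f(1,0)-Bf(1,1)=\sum_j\iota_{ij}h(x_{ij})=-h'(1)\,y+o(y).
\]
This is positive for small $y$, so the equality fails. \qed

\section{Proof of Proposition~\ref{prop:closed}}\label{app:closed}

By Proposition~\ref{prop:main}(i), a bound that holds in all equilibria with indices $(S,B)$ also holds for the endpoints. We prove part (i) last.

\medskip
\noindent\emph{Part (ii).} Put $x_1=\sum\iota_{ij}s_{ij}x_{ij}/S$ and $x_0=\sum\iota_{ij}(1-s_{ij})x_{ij}/(1-S)$. Lemma~\ref{lem:s}(b) and convexity in $x$ give
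\[
F\ge\sum_{ij}\iota_{ij}\big[(1-s_{ij})f(0,x_{ij})+s_{ij}f(1,x_{ij})\big]\ge(1-S)f(0,x_0)+Sf(1,x_1).
\]

\noindent\emph{Part (iii).} The left inequality follows by mixing the importer stars $(S,\sigma,T_\sigma(S))$. For the right one, fix $n\ge1$. For $z\in[\frac12,1]$ and $H=z^2+(1-z)^2$, let
\[
\tau_n(H)=z^{n+1}+(1-z)^{n+1}=2^{-n}\sum_{k\ge0}\binom{n+1}{2k}(2H-1)^k.
\]
This is convex on $[\frac12,1]$, so $\beta\equiv\tau_n'(S)\ge\tau_n'(\frac12)=n(n+1)2^{-n}\ge n2^{1-n}$. Hence $t^n-\beta t$ is nonincreasing on $[0,\frac12]$.

Given a share vector, take $z=\max\{\frac12,\max_kt_k\}$. Either all entries are at most $\frac12$, or one equals $z$ and the others are at most $1-z$. In both cases,
\[
\sum_kt_k(t_k^n-\beta t_k)\ge\tau_n(H)-\beta H\ge\tau_n(S)-\beta S.
\]
Averaging over importers gives $\sum\iota_{ij}s_{ij}^n\ge\tau_n(S)$. Multiply by the coefficients $f_n\le0$ of $f(\cdot,1)$ and sum. The series converges on $[0,1]$ by monotone convergence, and we obtain $\sum\iota_{ij}f(s_{ij},1)\le T_1(S)$.

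By Lemma~\ref{lem:s}, $\omega\ge\phi$ and $f$ is nonincreasing in $s$. Therefore
\[
f(s,1)-f(s,0)=(1-\theta)\,\omega(s)f(s,1)f(s,0)\ge f(1,1)-f(1,0).
\]
Lemma~\ref{lem:x} now gives $f(s,x)\le f(s,1)-(1-x)[f(1,1)-f(1,0)]$. Averaging over links completes the proof.

\medskip
\noindent\emph{Part (i).} When $\theta=1$, $f=1-(1-\phi)/D$ does not depend on $x$, and both \eqref{eq:C} and \eqref{eq:Mon} hold. Every exporter star has $F=(1-S)f(0,1)+Sf(1,1)$, which gives $\muU$. For $S\ge1/2$, part (iii) gives $\muL$.

Let $1/(n+1)\le S\le1/n$ with $n\ge2$. Mixing importer stars with $n$ and $n+1$ equal entries, and with either label, gives $1/\muL\ge T_1(S)$. For the reverse inequality, let $h(s)=1/(1-ts)$ with $0<t<1$, and let $\ell$ be the affine function that agrees with $h$ at $1/(n+1)$ and $1/n$. By Lemma~\ref{lem:s}(a), it suffices to show that
\begin{equation}\label{eq:kernel}
\sum_ks_k\big[h(s_k)-\ell(s_k)\big]\ge0
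\end{equation}
for every share vector $(s_k)$. We can then average over importers and integrate over $t$.

The function $\psi=s(\ell-h)$ has a strictly decreasing second derivative. By Lemma~\ref{lem:few}, whose proof applies equally with a single label, we need only consider vectors with $n'$ entries equal to some $z$ and at most one further entry $y<z$. Let $H=\sum s_k^2$. If $H\notin(\frac1{n+1},\frac1n)$, then Jensen's inequality gives $\sum s_kh(s_k)\ge h(H)\ge\ell(H)$, which is \eqref{eq:kernel}.

Otherwise $n'=n$, because $\frac1{n'+1}\le H\le\frac1{n'}$, and so $y=1-nz$. The quadratic $(1-ts)(h-\ell)$ equals $c\,(ns-1)((n+1)s-1)$ for some $c>0$. With $\Delta=z-y$, we have $(n+1)z-1=\Delta$, $1-(n+1)y=n\Delta$, and $1-ny=z+(n-1)\Delta$. The left side of \eqref{eq:kernel} is then
\[
c\,ny\Delta\Big[\frac{z+(n-1)\Delta}{1-ty}-\frac{z}{1-tz}\Big]
=\frac{c\,ny\Delta^2\,(n-1-tnz)}{(1-ty)(1-tz)}.
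\]
This is nonnegative because $tnz\le1\le n-1$. \qed

\section{Proof of Proposition~\ref{prop:linear}}\label{app:linear}

Let $V=\sum\iota_{ij}(s_{ij}^2+x_{ij}^2)$. The function $f$ is bounded, and it is smooth near the origin. So it differs from its first-order Taylor polynomial by $O(s^2+x^2)$ on the whole square, and
\[
F=f(0,0)+\partial_sf(0,0)\,S+\partial_xf(0,0)\,B+O(V).
\]
Since $F$ is bounded away from zero and $S^2+B^2\le V\le2$, inverting gives
\[
\mu=\mu^0+\partial_sM(0,0)\,S+\partial_xM(0,0)\,B+O(V).
\]
Part (i) follows from \eqref{eq:slope} and $m'(0)=-(1-\theta)/(2\theta)$. Part (ii) follows from \eqref{eq:width}, since $\muU-\muL=\muU\,\muL\,W\ge\theta^2W$. In part (iii), sufficiency follows from Lemma~\ref{lem:s}(c), and necessity from \eqref{eq:slope} at $x=1$. \qed

\section{Sufficiency of the Pricing Equation}\label{app:soc}

Consider one link. Hold the exporter's other quantities and the importer's other prices fixed, and use the link's quantity $q$ as the choice variable. As $q$ rises, $p$ falls and $s$ weakly rises.

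The exporter's gain is $q(p-cm)$. Its derivative $p(1-1/\varepsilon)-c$ is decreasing, so the gain is concave. The importer's profit is $\Phi P^{1-\eta}/(\eta-1)$, so its gain is $pq/g$, with derivative $p/\varepsilon$. The derivative of the log Nash product is therefore
\[
(1-\phi)\frac{p(1-1/\varepsilon)-c}{q(p-cm)}+\phi\,\frac{g}{\varepsilon q}.
\]
It vanishes exactly when $c/p=f$, and both gains are then positive. The first term is decreasing where the exporter's gain is positive. In the second, $g$ is nonincreasing, and $\varepsilon^2\ge4\rho\eta\,s(1-s)$ gives
\[
\frac{d\ln(\varepsilon q)}{d\ln q}=1-\frac{(\rho-\eta)(\rho-1)s(1-s)}{\varepsilon^2}\ge1-\frac{(\rho-\eta)(\rho-1)}{4\rho\eta}.
\]
If $(\rho-\eta)(\rho-1)\le4\rho\eta$, the log Nash product is thus concave in $q$, and the pricing equation gives its global maximum.

\section{Calculations for Section~\ref{sec:num}}\label{app:num}

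At the Colombian calibration, $f(1,1)=24/29$, $f(1,0)=3/4$, and $f(0,1)=24/23$. At $(S,B)=(1,1)$, every link has $s=x=1$, so $\mu=29/24$. Now let $(S,B)=(0.83,0.93)$. Function values below are rounded.

For the lower endpoint, $z=0.90620$ and
\[
\begin{aligned}
f(z,1)&=0.95407,& f(1-z,1)&=1.04087,& T_1(S)&=0.96221,\\
f(z,0)&=0.83238,& f(1-z,0)&=0.91911,& T_0(S)&=0.84051.
\end{aligned}
\]
Proposition~\ref{prop:closed}(iii) gives $0.9536\le1/\muL\le0.9568$. The two small networks in the text have $F=T_1(S)$ and $F=0.66f(1,1)+0.34f(\frac12,1)$, where $f(\frac12,1)=1.02154$.

For the upper endpoint, mix exporter stars whose links have shares $(1,1)$, $(0,\frac12)$, and $(0,1)$, with weights $0.83$, $0.14$, and $0.03$. Since $f(0,\frac12)=0.96553$, this gives $1/\muU\le0.8534$. In Proposition~\ref{prop:closed}(ii), the feasible point $(x_0,x_1)=(0.78353,\,0.96)$ has value $0.85115$. The slopes there are $\partial_xf(0,x_0)=0.14836$ and $\partial_xf(1,x_1)=0.15031$. By convexity, no feasible point has a value lower by more than $0.17\times0.22\times0.002<0.0001$. Hence $1/\muU\ge0.8510$.

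\end{document}
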